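\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\val}{\mathfrak{v}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gelfand-Cetlin fibers via orthonormal frames and Toeplitz determinants}
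\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Oh proved that every fiber of a Gelfand-Cetlin system is a smooth isotropic submanifold, that it is an iterated bundle of products of odd spheres, and that its diffeomorphism type is constant on each open face of the polytope. We give a short proof by linear algebra, which identifies the fiber with an explicit space of orthonormal frames. We also reprove their theorem on continua of non-displaceable fibers in monotone complete flag manifolds, replacing the inductive construction of a critical point of the potential by a closed formula in Toeplitz determinants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gelfand-Cetlin system (GC system) of Guillemin and Sternberg \cite{GS} assigns to a Hermitian matrix with fixed spectrum the eigenvalues of its leading principal submatrices. Its image is a polytope, but its boundary fibers need not be tori. The main theorem of Cho, Kim and Oh \cite[Theorem A]{CKO} describes all these fibers. In the second half of the same paper, they show that certain non-torus fibers are limits of non-displaceable tori. The two halves were published as \cite{CKO1} and \cite{CKO2}.

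There are several approaches to the main theorem. The proof in \cite{CKO} studies matrices with two prescribed consecutive spectra. It handles distinct eigenvalues by a dimension count involving the regular GC fibers, reduces four kinds of coincidences to that case, and then pulls back a sequence of homogeneous bundles. Bouloc, Miranda and Zung \cite{BMZ} independently proved smoothness, using a groupoid of flags of ellipsoids, and isotropy, by a separate computation. Lane \cite{La1,La2} derived smoothness and a related tower of bundles from the theory of multiplicity-free actions and symplectic contraction. Carlson and Lane \cite{CL} start from the tower of \cite{CKO} and convert it into a balanced product of unitary groups. The recent account of Choi and Kim \cite[Section 2]{CK} follows this last route.

The proof in Part 1 follows the eigenspaces as the matrix is enlarged. Adding a row and a column amounts to choosing one unit vector in each eigenspace whose dimension is to drop. These vectors are removed from their eigenspaces, and each eigenspace whose dimension is to rise acquires a canonical new vector. This is exactly how one builds an orthonormal frame in an increasing sequence of vector spaces. So the fiber is a space of frames whose definition involves only the face. All coincidences of eigenvalues are treated at once, and we need neither the integrability of the system nor any quotient construction.

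Two ingredients of this proof are old. The first is the secular equation of a bordered Hermitian matrix (see \cite{Go}), which is also the starting point in \cite{CKO}. The second is the trace identity that gives isotropy, which we take from \cite{CKO} and reprove. That the fiber splits as a product over the regions of its pattern is known from \cite{BMZ,CL}. We have not found the description of the factors by frames in the literature.

Part 2 treats non-displaceability. Most of the proof in \cite{CKO} consists of constructing a critical point of a deformed potential, through a split leading term equation and a choice of generic seeds. We write such a point down directly. The link between the critical points of this potential, which is Givental's \cite{Gi}, and Toeplitz matrices comes from the work of Peterson, Kostant and Rietsch; see \cite{Ri1,Ri2}. Similar determinants were used for monotone GC tori in Grassmannians by Castronovo \cite{Ca}. What we add is that the line segments of \cite{CKO} arise by perturbing a square block of vanishing Toeplitz determinants, of the kind familiar from Pad\'e tables \cite{Gr}.

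Part 1 is self-contained. Part 2 relies on two published results in Floer theory, stated in Section \ref{secFloer}, which also underlie \cite{CKO}. No result of \cite{CKO,CKO1,CKO2} is assumed.

\part{Gelfand-Cetlin fibers as spaces of frames}

\section{Introduction to Part 1}

Let $\Phi_\lambda\colon\cO_\lambda\to\Delta_\lambda$ be the GC system on an arbitrary co-adjoint orbit $(\cO_\lambda,\omega_\lambda)$ of $U(n)$. The goal of this part is the following theorem of Cho, Kim and Oh.

\begin{thmx}[Theorem \ref{thmMain}]\label{thmA}
For every $\bu\in\Delta_\lambda$, the fiber $\Phi_\lambda^{-1}(\bu)$ is a smooth isotropic submanifold of $(\cO_\lambda,\omega_\lambda)$. There is a tower of smooth fiber bundles
\[
\Phi_\lambda^{-1}(\bu)=F_n\longrightarrow F_{n-1}\longrightarrow\cdots\longrightarrow F_1=\mathrm{point},
\]
each having as fiber a point or a product of odd-dimensional spheres. Points in the relative interior of the same face of $\Delta_\lambda$ have diffeomorphic fibers.
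\end{thmx}

Section \ref{secGC} fixes notation. Section \ref{secRegions} states the precise form of the theorem, which names the spheres and gives the frame model. The proof is in Section \ref{secProof}.

\section{Gelfand-Cetlin systems}\label{secGC}

Let $\cH_k$ be the space of $k\times k$ Hermitian matrices. Each orbit of the conjugation action of $U(k)$ on $\cH_k$ carries the Kirillov-Kostant-Souriau form
\begin{equation}\label{eqKKS}
\omega_x([X,x],[Y,x])=\sqrt{-1}\,\tr(x[X,Y]),\qquad X,Y\in\mathfrak{u}(k).
\end{equation}
For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, we write $(\cO_\lambda,\omega_\lambda)$ for the orbit in $\cH_n$ with spectrum $\lambda$. We regard $\C^k$ as the span of the first $k$ standard basis vectors $e_1,\dots,e_k$ of $\C^{k+1}$, and $U(k)$ as the corresponding subgroup of $U(k+1)$. The upper left $k\times k$ submatrix of $x$ is $x^{(k)}$.

The elements of
\[
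\cI=\{(i,j)\in\Z^2 : i,j\ge1,\ i+j\le n+1\}
\]
are called \emph{boxes}, and the \emph{level} of $(i,j)$ is $i+j-1$. The $(i,j)$-component of the \emph{GC system} $\Phi_\lambda\colon\cO_\lambda\to\R^{\cI}$ sends $x$ to the $i$-th largest eigenvalue of $x^{(i+j-1)}$. By Cauchy interlacing, $\Phi_\lambda$ takes values in the \emph{GC polytope} $\Delta_\lambda$, which is defined by $u_{i,n+1-i}=\lambda_i$ and
\begin{equation}\label{eqGC}
u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j}\qquad(i+j\le n).
\end{equation}

\section{Regions and their frames}\label{secRegions}

Fix $\bu\in\Delta_\lambda$.

\begin{definition}
Join two adjacent boxes whenever the inequality \eqref{eqGC} between them is an equality at $\bu$. The connected components of the resulting graph are the \emph{regions} of $\bu$. For a region $R$, let $u_R$ be the common value of $\bu$ on $R$, and let $m_k(R)$ be the number of its boxes of level $k$. In particular $m_0(R)=0$.
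\end{definition}

The same inequalities are tight at all points in the relative interior of a face. Hence the regions depend only on the face whose relative interior contains $\bu$.

For $0\le k<n$, the entries of levels $k+1$ and $k$ alternate in the chain
\begin{equation}\label{eqChain}
u_{1,k+1}\ge u_{1,k}\ge u_{2,k}\ge u_{2,k-1}\ge\dots\ge u_{k,1}\ge u_{k+1,1},
\end{equation}
in which consecutive terms occupy adjacent boxes. So two terms are equal exactly when their boxes lie in the same region, and each region meets the chain in an interval. It follows that $m_{k+1}(R)-m_k(R)$ is $1$, $-1$ or $0$. In the first case we say that $R$ \emph{grows at stage $k$}, and in the second that it \emph{shrinks at stage $k$}.

\begin{definition}
Let $g_k(R)$ be the number of stages $l$ with $0\le l<k$ at which $R$ grows. The \emph{frame space} $\St(R)$ is the set of orthonormal families $(f_k)$, indexed by the stages $k$ at which $R$ shrinks, such that $f_k\in\C^{g_k(R)}$ for each $k$. It is a point if $R$ never shrinks.
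\end{definition}

Finally, let $F_k\subset\cH_k$ be the set of matrices $y$ such that, for every $l\le k$, the spectrum of $y^{(l)}$ consists of the entries of $\bu$ of level $l$. Thus $F_0$ and $F_1$ are points, and $F_n=\Phi_\lambda^{-1}(\bu)$.

\begin{theorem}\label{thmMain}
For every $\bu\in\Delta_\lambda$ the following hold.
\begin{enumerate}
\item Each $F_k$ is a compact embedded submanifold of $\cH_k$. The map $p_k\colon F_{k+1}\to F_k$, $x\mapsto x^{(k)}$, is a smooth bundle with fiber
\[
S_k=\prod_{R\text{ shrinks at stage }k}S^{2m_k(R)-1}.
\]
In particular $\dim\Phi_\lambda^{-1}(\bu)=\sum_{k=1}^{n-1}\dim S_k$.
\item The fiber $\Phi_\lambda^{-1}(\bu)$ is isotropic in $(\cO_\lambda,\omega_\lambda)$.
\item The fiber $\Phi_\lambda^{-1}(\bu)$ is diffeomorphic to $\prod_R\St(R)$, which depends only on the face whose relative interior contains $\bu$.
\end{enumerate}
\end{theorem}

\begin{remark}
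In the language of \cite{CKO}, the boxes of \eqref{eqChain} form the block $W_k$, and its walls are the strict inequalities. A piece between walls is an $M_\ell$-block containing a bottom vertex exactly when it has $\ell$ boxes of level $k$ and $\ell-1$ boxes of level $k+1$. Hence $S_k$ is the space $S_k(\gamma)$ of \cite{CKO}, and $F_{k+1}$ is the space called $E_k$ there.
\end{remark}

\begin{example}\label{exFrames}
A region consisting of one box contributes a circle if its level is less than $n$, and a point otherwise. An $m\times m$ square that misses level $n$ grows $m$ times and then shrinks $m$ times, so it contributes $U(m)$. If its top corner has level $n$, it shrinks only $m-1$ times and contributes the space of $(m-1)$-frames in $\C^m$, which is $SU(m)$. A region whose successive multiplicities are $1,2,1,2,1$, ending at level $n$, contributes the space of orthonormal pairs $(f,f')$ with $f\in\C^2$ and $f'\in\C^3$.
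\end{example}

\section{Iterated bundle structures from eigenspaces}\label{secProof}

For $y\in F_k$, put $V_k(R)=\ker(y-u_R)$ if $m_k(R)>0$, and $V_k(R)=0$ otherwise. Then $\dim V_k(R)=m_k(R)$, and $\C^k$ is the orthogonal sum of the spaces $V_k(R)$. In the next two lemmas, growing and shrinking refer to a fixed stage $k$.

\begin{lemma}\label{lemBorder}
There are constants $d\in\R$ and $r_R>0$, one for each shrinking region $R$, such that $F_{k+1}$ consists exactly of the matrices
\begin{equation}\label{eqBorder}
x=\begin{pmatrix}y&z\\ z^*&d\end{pmatrix},\qquad y\in F_k,\qquad z=\sum_{R\text{ shrinks}}r_Rv_R,
\end{equation}
where each $v_R$ is a unit vector in $V_k(R)$.
\end{lemma}

\begin{proof}
Let $P_k(\zeta)=\prod_R(\zeta-u_R)^{m_k(R)}$. Delete pairs of equal neighbors from \eqref{eqChain} for as long as possible. Each deletion preserves the alternation of levels and cancels a common factor of $P_{k+1}$ and $P_k$. What remains is a strict chain $a_0>b_1>a_1>\dots>b_s>a_s$, where the $a_i$ are the values of the growing regions and the $b_i$ those of the shrinking regions. The residue of $P_{k+1}/P_k$ at $b_i$ is
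\[
\prod_{j}(b_i-a_j)\Big/\prod_{j\ne i}(b_i-b_j).
\]
It is negative, since the numerator has $i$ negative factors and the denominator has $i-1$. Therefore
\begin{equation}\label{eqPF}
\frac{P_{k+1}(\zeta)}{P_k(\zeta)}=\zeta-d-\sum_{R\text{ shrinks}}\frac{r_R^2}{\zeta-u_R}
\end{equation}
for some $d\in\R$ and $r_R>0$.

Now let $x\in\cH_{k+1}$ have upper left block $y\in F_k$ and arbitrary last column $(z,d')$. Write $z=\sum z_R$ with $z_R\in V_k(R)$. The Schur complement formula gives
\[
\frac{\det(\zeta-x)}{P_k(\zeta)}=\zeta-d'-z^*(\zeta-y)^{-1}z=\zeta-d'-\sum_{m_k(R)>0}\frac{|z_R|^2}{\zeta-u_R}.
\]
The matrix $x$ lies in $F_{k+1}$ if and only if this function equals \eqref{eqPF}. By uniqueness of partial fractions, this means that $d'=d$, that $|z_R|=r_R$ when $R$ shrinks, and that $z_R=0$ otherwise.
\end{proof}

\begin{lemma}\label{lemEigen}
The eigenspaces of the matrix \eqref{eqBorder} are
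\[
V_{k+1}(R)=
\begin{cases}
V_k(R)\cap v_R^{\perp}&\text{if $R$ shrinks},\\
V_k(R)\oplus\C w_R&\text{if $R$ grows},\\
V_k(R)&\text{otherwise},
\end{cases}
\qquad\text{where}\quad
w_R=e_{k+1}+\sum_{Q\text{ shrinks}}\frac{r_Q}{u_R-u_Q}\,v_Q .
\]
In the second case, $w_R$ is orthogonal to $V_k(R)$.
\end{lemma}

\begin{proof}
For $v\in V_k(R)$ we have $xv=u_Rv+(z^*v)e_{k+1}$, so $v$ remains an eigenvector if it is orthogonal to $z$. If $R$ grows, then $u_R$ is a zero of \eqref{eqPF}, and hence
\[
(u_R-x)w_R=\Big(u_R-d-\sum_{Q\text{ shrinks}}\frac{r_Q^2}{u_R-u_Q}\Big)e_{k+1}=0.
\]
Each summand of $w_R$ is orthogonal to $V_k(R)$. So in each case the stated space is killed by $x-u_R$ and has dimension $m_{k+1}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
(1) Suppose that $F_k$ is a compact embedded submanifold. The spectrum of $y\in F_k$ is fixed, so by Lagrange interpolation the orthogonal projection onto $V_k(R)$ is a fixed polynomial in $y$. Thus $F_k\times\C^k=\bigoplus_RV_k(R)$ is a splitting into smooth Hermitian vector bundles. By Lemma \ref{lemBorder}, $F_{k+1}$ sits in this sum as the fiber product of the sphere bundles of radius $r_R$ in the shrinking summands and the zero sections of the others. This proves (1) by induction.

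\smallskip
(2) Given $x$ as in \eqref{eqBorder}, choose an orthonormal basis of each $V_k(R)$, beginning with $v_R$ when $R$ shrinks. List these bases in a fixed order of the regions and append $e_{k+1}$. In this basis, $x$ becomes a matrix that depends only on $\bu$. Hence $F_{k+1}$ lies in a single $U(k)$-orbit, which is an embedded submanifold because $U(k)$ is compact.

Any two tangent vectors to $F_{k+1}$ at $x$ can therefore be written as $[X,x]$ and $[Y,x]$ with $X,Y\in\mathfrak{u}(k)$. Their images under $p_k$ are $[X,y]$ and $[Y,y]$. Also $\tr(x[X,Y])=\tr(y[X,Y])$, since the last row and column of $[X,Y]$ vanish. By \eqref{eqKKS},
\[
\omega|_{F_{k+1}}=p_k^*(\omega|_{F_k}).
\]
As $F_1$ is a point, all these forms are zero.

\smallskip
(3) Let $Z_k$ be defined like $\prod_R\St(R)$, but using only the vectors $f_{l,R}$ with $l<k$. Thus $Z_0$ is a point and $Z_n=\prod_R\St(R)$. Over $Z_k$, let $K_k(R)$ be the orthogonal complement in $\C^{g_k(R)}$ of the vectors $f_{l,R}$ with $l<k$. A point of $Z_{k+1}$ is a point of $Z_k$ together with a unit vector $f_{k,R}\in K_k(R)$ for each $R$ that shrinks at stage $k$. In particular, each $Z_k$ is a smooth manifold and each $K_k(R)$ is a smooth vector bundle. Moreover
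\[
K_{k+1}(R)=
\begin{cases}
K_k(R)\cap f_{k,R}^{\perp}&\text{if $R$ shrinks},\\
K_k(R)\oplus\C e_{g_k(R)+1}&\text{if $R$ grows},\\
K_k(R)&\text{otherwise}.
\end{cases}
\]
These are the same rules as in Lemmas \ref{lemBorder} and \ref{lemEigen}.

We construct by induction a diffeomorphism $Z_k\to F_k$ covered by unitary bundle isomorphisms $\iota_R\colon K_k(R)\to V_k(R)$. For $k=0$ there is nothing to do. Given these maps for $k$, setting $v_R=\iota_R(f_{k,R})$ in \eqref{eqBorder} gives an isomorphism of the two fiber products of sphere bundles, that is, a diffeomorphism $Z_{k+1}\to F_{k+1}$. If $R$ shrinks, restrict $\iota_R$ to $f_{k,R}^\perp$. If $R$ grows, extend it by $e_{g_k(R)+1}\mapsto w_R/|w_R|$. Otherwise leave it unchanged. The new maps are smooth, and by Lemma \ref{lemEigen} they are unitary isomorphisms $K_{k+1}(R)\to V_{k+1}(R)$. The case $k=n$ is (3).
\end{proof}

\begin{remark}
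The frame model also shows that the circle factors of the tower split off, a fact proved in \cite{CKO} by toric degeneration and in \cite{CL} by balanced products. The levels met by a region form an interval, so the circles correspond to the last vectors of the frames of the regions that miss level $n$. Such a frame is a square unitary matrix. Its last column may be replaced, as a coordinate, by its determinant.
\end{remark}

\part{Non-displaceable fibers from Toeplitz determinants}

\section{Introduction to Part 2}

A compact subset of a symplectic manifold is \emph{non-displaceable} if it meets its image under every Hamiltonian diffeomorphism. From now on $n\ge3$ and $\lambda_i=n+1-2i$, so that $\cO_\lambda$ is a monotone complete flag manifold of complex dimension $N=n(n-1)/2$. For $2\le m\le\lceil n/2\rceil$ and $0\le t\le1$, let $I_m(t)\in\Delta_\lambda$ be the point with coordinates
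\begin{equation}\label{eqSegment}
u_{i,j}=
\begin{cases}
(1-t)(j-i)&\text{if }\max(i,j)\le m,\\
j-i&\text{if }\max(i,j)>m,
\end{cases}
\end{equation}
and put $L_m(t)=\Phi_\lambda^{-1}(I_m(t))$. The entries of level $n$ are indeed the $\lambda_i$: the only box of that level which can have $\max(i,j)\le m$ is $(m,m)$, and there both formulas give $0$.

\begin{thmx}\label{thmB}
For $2\le m\le\lceil n/2\rceil$ and $0\le t\le1$, the fiber $L_m(t)$ is a non-displaceable Lagrangian submanifold. It is a torus for $t<1$, and
\[
L_m(1)\cong
\begin{cases}
U(m)\times(S^1)^{N-m^2}&\text{if }2m\le n,\\
SU(m)\times(S^1)^{N-m^2+1}&\text{if }2m=n+1.
\end{cases}
\]
\end{thmx}

The range $2m\le n$ is Theorem D of \cite{CKO}. The case $n=3$, $m=2$ is the non-displaceability assertion of their Theorem C, including that of the Lagrangian $3$-sphere. The converse assertion of that theorem is due to Pabiniak \cite{Pa}. The cases $2m=n+1\ge6$ are not among the statements of \cite{CKO}.

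Section \ref{secFloer} reduces the theorem to a system of equations over the Novikov field, and Section \ref{secToeplitz} solves that system.

\section{Floer theory of Gelfand-Cetlin tori}\label{secFloer}

Let $\Lambda$ be the field of series $\sum c_iT^{s_i}$ with $c_i\in\C$, $s_i\in\R$ and $s_i\to\infty$. The valuation $\val$ of a non-zero series is its least exponent, and $\Lambda_0$ is the subring of series with no negative exponents. Every series of valuation zero has the form $e^w$ with $w\in\Lambda_0$.

The first result that we quote is the critical point criterion of Fukaya, Oh, Ohta and Ono, with a bulk deformation of degree two.

\begin{theorem}[\cite{FOOO1,FOOO2,FOOO3}]\label{thmFOOO}
Let $L$ be a Lagrangian torus in a closed monotone symplectic manifold $(M,\omega)$. Suppose that, for some compatible almost complex structure, all non-constant holomorphic discs with boundary on $L$ have Maslov index at least two, and those of index two are regular. For a class $\beta$ of index two, let $n_\beta$ be the signed number of discs in that class through a generic point of $L$. If there is a class $\fb\in H^2(M,L;\Lambda_0)$ with
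\begin{equation}\label{eqFOOO}
\sum_{\beta}n_\beta\,e^{\fb(\beta)}\,T^{\omega(\beta)/2\pi}\,\partial\beta=0\quad\text{in }H_1(L;\Lambda),
\end{equation}
then $L$ is non-displaceable.
\end{theorem}

The left side of \eqref{eqFOOO} is the differential at the origin of the potential with bulk $\fb$. Its vanishing gives non-zero Floer cohomology by \cite[Theorem 2.3]{FOOO2}, and hence non-displaceability by \cite[Theorem G]{FOOO1}. An account under the above hypotheses on discs is in \cite[Section 2]{V}. For coefficients with non-zero constant term, see \cite{Ch} and \cite[Section 17]{FOOO3}.

The second result is the classification of discs by Nishinou, Nohara and Ueda. The facets of $\Delta_\lambda$ correspond to the inequalities \eqref{eqGC}. We index an inequality $u_p\ge u_q$ by the pair of boxes $\alpha=(p,q)$, and we write $\ell_\alpha(\bu)=u_p-u_q$. Omitting the coordinates of level $n$ from $\ell_\alpha$ gives the inward normal $\nu_\alpha\in\Z^N$ of the facet. Let $X_0$ be the toric variety of $\Delta_\lambda$, with toric divisors $D_\alpha$.

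\begin{theorem}[{\cite[Sections 8--10]{NNU}}]\label{thmNNU}
Let $\bu$ be an interior point of $\Delta_\lambda$, let $L=\Phi_\lambda^{-1}(\bu)$, and let $L_0\subset X_0$ be the moment fiber over $\bu$. There are a compatible complex structure on $\cO_\lambda$ satisfying the hypotheses of Theorem \ref{thmFOOO}, and a continuous map $\phi\colon(\cO_\lambda,L)\to(X_0,L_0)$, with the following properties.
\begin{enumerate}
\item The holomorphic discs of Maslov index two lie in classes $\beta_\alpha$, one for each facet, with $n_{\beta_\alpha}=1$, $\partial\beta_\alpha=\nu_\alpha$ and $\omega_\lambda(\beta_\alpha)=2\pi\ell_\alpha(\bu)$.
\item The class $\phi_*\beta_\alpha$ is that of the standard toric disc, which meets $D_\alpha$ once, transversally at a smooth point, and misses the other toric divisors.
\end{enumerate}
\end{theorem}

In the undeformed potential, the variables of level $n$ are fixed at $T^{\lambda_i}$. The point of the next proposition is that, with a bulk deformation, only their valuations matter.

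\begin{proposition}\label{propCriterion}
Let $\bu$ be an interior point of $\Delta_\lambda$. Suppose that non-zero elements $y_{i,j}\in\Lambda$, $(i,j)\in\cI$, satisfy $\val(y_{i,j})=u_{i,j}$ and
\begin{equation}\label{eqCrit}
\frac{y_{i,j+1}+y_{i-1,j}}{y_{i,j}}=y_{i,j}\Big(\frac1{y_{i+1,j}}+\frac1{y_{i,j-1}}\Big)\qquad(i+j\le n),
\end{equation}
where terms having an index $0$ are omitted. Then $\Phi_\lambda^{-1}(\bu)$ is non-displaceable.
\end{proposition}

\begin{proof}
We claim that for each $w\in\Lambda_0^{\cI}$ there is a class $\fb\in H^2(\cO_\lambda,L;\Lambda_0)$ with $\fb(\beta_\alpha)=\ell_\alpha(w)$ for all $\alpha$. The integer arrays with all $\ell_\alpha(w)>0$ span $\Q^{\cI}$, so by linearity we may assume that $w$ is one of them. Its entries of level $n$ form a strictly decreasing sequence $\mu$. An increasing bijection of $\R$ carrying $\lambda$ to $\mu$, applied entrywise, maps $\Delta_\lambda$ onto $\Delta_\mu$ and preserves the set of tight inequalities. So the lattice polytope $\Delta_\mu-w$ has the same normal fan as $\Delta_\lambda$. Its divisor $\sum_\alpha\ell_\alpha(w)D_\alpha$ is therefore Cartier on $X_0$ \cite[Section 4.2]{CLS}. Being disjoint from $L_0$, this divisor defines a class in $H^2(X_0,L_0;\Z)$. By Theorem \ref{thmNNU}(2), the pull-back of that class by $\phi$ proves the claim.

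Now write $y_p=T^{u_p}e^{w_p}$ and apply the claim to $w$. By Theorem \ref{thmNNU}(1), the left side of \eqref{eqFOOO} becomes
\[
\sum_{\alpha=(p,q)}\frac{y_p}{y_q}\,\nu_\alpha .
\]
Its $(i,j)$-component is the right side of \eqref{eqCrit} minus the left side. Hence Theorem \ref{thmFOOO} applies.
\end{proof}

\section{Solution of the critical point equation}\label{secToeplitz}

\subsection{Toeplitz determinants}

Given $h_0,h_1,\ldots\in\Lambda$, put $h_k=0$ for $k<0$ and define
\[
\tau_{a,b}=\det\big(h_{b+q-p}\big)_{1\le p,q\le a}\quad(a\ge1),\qquad \tau_{0,b}=1,\qquad\tau_{-1,b}=0 .
\]
Note that $\tau_{a,-1}=0$ for $a\ge1$. For all $a,b\ge0$ we have
\begin{equation}\label{eqDJ}
\tau_{a,b}^2=\tau_{a+1,b}\,\tau_{a-1,b}+\tau_{a,b+1}\,\tau_{a,b-1}.
\end{equation}
For $a\ge1$ this is the Desnanot-Jacobi identity applied to the matrix defining $\tau_{a+1,b}$, and for $a=0$ it is trivial.

\begin{lemma}\label{lemSolution}
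If $\tau_{a,b}\ne0$ for all $a,b\ge0$, then
\begin{equation}\label{eqSolution}
y_{i,j}=T^{j-i}\,\frac{\tau_{i-1,j}}{\tau_{i,j-1}}
\end{equation}
is a solution of \eqref{eqCrit}.
\end{lemma}

\begin{proof}
Applying \eqref{eqDJ} at $(i-1,j)$ and at $(i,j-1)$ gives
\begin{align*}
y_{i,j+1}+y_{i-1,j}&=T^{j-i+1}\Big(\frac{\tau_{i-1,j+1}}{\tau_{i,j}}+\frac{\tau_{i-2,j}}{\tau_{i-1,j-1}}\Big)=\frac{T^{j-i+1}\,\tau_{i-1,j}^2}{\tau_{i,j}\,\tau_{i-1,j-1}},\\
\frac1{y_{i+1,j}}+\frac1{y_{i,j-1}}&=T^{i-j+1}\Big(\frac{\tau_{i+1,j-1}}{\tau_{i,j}}+\frac{\tau_{i,j-2}}{\tau_{i-1,j-1}}\Big)=\frac{T^{i-j+1}\,\tau_{i,j-1}^2}{\tau_{i,j}\,\tau_{i-1,j-1}}.
\end{align*}
The omitted terms correspond to $\tau_{-1,j}=0$ and $\tau_{i,-1}=0$. So both sides of \eqref{eqCrit} are equal to $T\,\tau_{i-1,j}\,\tau_{i,j-1}/(\tau_{i,j}\,\tau_{i-1,j-1})$.
\end{proof}

\subsection{Valuations}

Fix $m\ge2$ and $t\ge0$. Choose $c_0,c_1,\ldots\in\C$ algebraically independent over $\Q$, and set
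\begin{equation}\label{eqH}
h_k=c_kT^{kt}\quad(0\le k<m),\qquad h_k=c_k\quad(k\ge m).
\end{equation}

\begin{lemma}\label{lemVal}
For the choice \eqref{eqH}, every $\tau_{a,b}$ with $a,b\ge0$ is non-zero, and
\[
\val(\tau_{a,b})=
\begin{cases}
0&\text{if }\max(a,b)\ge m,\\
t\,\big(ab-m\max(0,a+b-m)\big)&\text{if }\max(a,b)\le m.
\end{cases}
\]
\end{lemma}

\begin{proof}
The two formulas agree when $\max(a,b)=m$, and the case $a=0$ is trivial. Let $a\ge1$, and regard $\tau_{a,b}$ as an integer polynomial in the $h_k$. Give $h_k$ the weight $k$ if $k<m$ and the weight $0$ otherwise. By algebraic independence, distinct monomials cannot cancel under the substitution \eqref{eqH}. So $\val(\tau_{a,b})$ is $t$ times the least weight of a monomial that occurs.

For each $r$ with $0\le r\le\min(a,b)$, the monomial
\begin{equation}\label{eqMonomial}
h_{a+b-r}^{\,r}\;h_{b-r}^{\,a-r}
\end{equation}
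occurs with coefficient $\pm1$. Indeed, setting all variables other than $h_{a+b-r}$ and $h_{b-r}$ to zero leaves exactly one entry in each row and each column. If $\max(a,b)\ge m$, take $r=\min(a,b)$. Then \eqref{eqMonomial} is $h_b^a$ for $a\le b$ and $h_a^bh_0^{a-b}$ for $a>b$, and in either case it has weight zero.

Now let $a,b<m$ and take $r=\max(0,a+b-m)$. The indices in any term of the determinant add up to $ab$. So the weight of a term is $ab-\sigma$, where $\sigma$ is the sum of those indices that are at least $m$. For \eqref{eqMonomial} we have $\sigma=rm$, and it remains to show that $\sigma\le rm$ for every term. Suppose that a term has exactly $s>0$ indices that are at least $m$. The corresponding entries lie in distinct rows and distinct columns, so their values of $q-p$ add up to at most $s(a-s)$. Hence
\[
sm\le\sigma\le s(a+b-s).
\]
This forces $s\le a+b-m=r<m$, and then
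\[
\sigma\le s(r+m-s)=rm-(r-s)(m-s)\le rm.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

At $I_m(t)$, an inequality \eqref{eqGC} between two boxes of the square $\{i,j\le m\}$ holds with difference $1-t$. Every other one holds with difference at least $1$. So for $t<1$ the point is interior and all regions are single boxes, while for $t=1$ the regions are this square and single boxes. By Theorem \ref{thmMain} and Example \ref{exFrames}, the fibers have the stated diffeomorphism types. They are isotropic of dimension $N$, hence Lagrangian.

Let $t<1$, and define $y_{i,j}$ by \eqref{eqSolution} and \eqref{eqH}. The pairs $(i-1,j)$ and $(i,j-1)$ have the same sum. If $\max(i,j)\le m$, Lemma \ref{lemVal} therefore gives
\[
\val(y_{i,j})=j-i+t\big((i-1)j-i(j-1)\big)=(1-t)(j-i).
\]
If $\max(i,j)>m$, both determinants have valuation zero, so $\val(y_{i,j})=j-i$. These are the coordinates \eqref{eqSegment}. By Lemma \ref{lemSolution} and Proposition \ref{propCriterion}, $L_m(t)$ is non-displaceable.

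Finally we pass to the limit, as in \cite{CKO}. A Hamiltonian diffeomorphism displacing $L_m(1)$ would displace a neighborhood of it. Since $\Phi_\lambda$ is continuous and $\cO_\lambda$ is compact, that neighborhood contains $L_m(t)$ for $t$ close to $1$, which is a contradiction.\qed

\end{document}
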